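\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
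\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{A derived Torelli theorem for torsors under abelian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine when two torsors under polarizable abelian schemes have equivalent derived categories, in every dimension and over any connected noetherian base. The criterion consists of two linear equations in Weil--Ch\^atelet groups and one condition on an explicit $2$-torsion Brauer class. It extends the classification of genus $1$ curves over a field due to Antieau, Krashen, and Ward, and it computes the Brauer twist left undetermined by their results in higher dimension. The twist can be removed from their theorem on generic abelian varieties, but not in general.

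\paragraph{Key Words.} Derived equivalence, abelian schemes, torsors, theta groups, and Brauer groups.

\paragraph{Mathematics Subject Classification 2020.} Primary: 14F08, 14K05. Secondary: 14F22, 11F75.
\end{abstract}

\section{Introduction}

Call smooth projective varieties over a field $k$ derived equivalent when their bounded derived categories agree as $k$-linear triangulated categories. For abelian varieties the study of this relation goes back to Mukai~\cite{mukai}. Over an algebraically closed field, Orlov~\cite{orlov} and Polishchuk~\cite{pol96} showed that $A$ and $B$ are derived equivalent exactly when there is an \emph{isometry}, that is, an isomorphism
\[
f=\begin{pmatrix}a&b\\c&d\end{pmatrix}:A\times\hat A\to B\times\hat B
\quad\text{with}\quad
f^{-1}=\begin{pmatrix}\hat d&-\hat b\\-\hat c&\hat a\end{pmatrix}.
\]

Over other fields one must also consider torsors. Antieau, Krashen, and Ward~\cite[Theorem 1.1]{akw} proved that genus $1$ curves $X$ and $Y$ are derived equivalent if and only if $Y=\phi_*mX$, with $\phi$ an isomorphism of Jacobians and $m$ prime to the order of $X$. For two torsors under one abelian variety they found a necessary condition, which involves a boundary map in nonabelian cohomology. Over a perfect field it implies $\Db(X)\simeq\Db(Y,\beta)$ for an undetermined $\beta\in\Br(k)$~\cite[Theorems 1.4 and 5.1]{akw}. Two questions remain. What is the exact criterion in higher dimension? Is $\beta$ really needed?

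We answer both, and the first over a connected noetherian scheme $S$. All abelian schemes are assumed to admit polarizations, which is automatic when $S$ is normal. Torsors may be algebraic spaces, and cohomology is \'etale. For $\beta\in\Hh^2(S,\Gm)$, an equivalence $\Perf(X)\simeq\Perf(Y,\beta)$ is by definition given by a $\beta$-twisted perfect complex on $X\times_SY$ which is invertible under convolution. Over a field, every $k$-linear triangulated equivalence is of this kind~\cite{orlov97,cs}.

The answer involves two invariants. A symmetric homomorphism $\lambda:A\to\hat A$ has a class $\theta(\lambda)\in\Hh^1(S,\hat A)[2]$, the torsor of line bundles $L$ with $\phi_L=\lambda$. An isometry has a class $h(f)\in\Br(S)[2]$, given by a canonical theta group on the summand of $A[2^\infty]$ where $\hat da$ is topologically nilpotent (Definition~\ref{def:h}). The class $h(f)$ depends only on $\hat da$ modulo $2$, and it is zero if $\hat da$ is invertible or nilpotent modulo $2$.

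\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be torsors under abelian schemes $A$ and $B$ over $S$, and let $\beta\in\Hh^2(S,\Gm)$. Then $\Perf(X)\simeq\Perf(Y,\beta)$ if and only if there is an isometry $f$ such that
\begin{equation}\label{eq:main}
Y=a_*X+\theta(a\hat b),\qquad c_*X=\theta(c\hat d),
\end{equation}
and $\beta_Y=h(f)_Y$ in $\Hh^2(Y,\Gm)$. In particular, $\Perf(X)\simeq\Perf(Y)$ if and only if $Y$ splits $h(f)$ for some isometry satisfying \eqref{eq:main}.
\end{theorem}

The isometry can often be eliminated. Let $\Theta\subseteq\Hh^1(S,A)$ be the finite $\End(A)$-module of classes $\theta(t)$ with $t:\hat A\to A$ symmetric.

\begin{corollary}\label{cor:real}
Let $X$ and $Y$ be $A$-torsors of finite order.
\begin{enumerate}
\item If $Y\in mX+\Theta$ with $m$ prime to the order of $X$, then $\Perf(X)\simeq\Perf(Y)$.
\item Suppose that $\End(A)\otimes\RR$ is a product of matrix algebras over $\RR$. Then $\Perf(X)\simeq\Perf(Y)$ if and only if $X$ and $Y$ generate the same $\End(A)$-submodule of $\Hh^1(S,A)/\Theta$.
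\end{enumerate}
\end{corollary}

Part (1) removes both $\beta$ and the hypotheses on $A$ from the converse in~\cite[Theorem 1.4]{akw}. In relative dimension $1$ we obtain the following, which also turns~\cite[Theorem 1.5]{akw} into an exact criterion (Example~\ref{ex:cal}).

\begin{corollary}\label{cor:curves}
Let $X$ and $Y$ be torsors under elliptic curves $A$ and $B$ over $S$. Then $\Perf(X)\simeq\Perf(Y,\beta)$ if and only if $\beta_Y=0$ and, for some isomorphism $\phi:A\to B$, the classes $\phi_*X$ and $Y$ generate the same subgroup.
\end{corollary}

In general, however, the Brauer condition cannot be dropped, even when $A=B$. Thus the twist in~\cite[Theorem 5.1]{akw} is necessary.

\begin{theorem}\label{thm:example}
There are a function field $k$ over $\CC$, an abelian sixfold $A$ over $k$, and $A$-torsors $X$ and $Y$ of order $3$ such that $\Db(X)\simeq\Db(Y,\beta)$ for some $\beta\in\Br(k)$, while $\Db(X)\not\simeq\Db(Y)$.
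\end{theorem}

The closest work since~\cite{akw} is that of Lane~\cite{lane}, over a field. He shows that the partners of $X$ are the fine moduli spaces of simple semi-homogeneous sheaves on $X$, and that every isometry yields an equivalence with some torsor twisted by some algebraic Brauer class. Theorem~\ref{thm:main} identifies the torsor and decides when there is no twist. Addington, Antieau, Frei, and Honigs~\cite{aafh} discovered that an abelian variety can be derived equivalent to a nontrivial torsor $\theta(t)$. Ramachandran and Rosenberg~\cite{rr} describe $\Db(X)$ by twisted sheaves on $\hat A$. Srivastava, Tirabassi, and Vivares~\cite{stv} show that twisted equivalences of genus $1$ curves over perfect fields preserve the Jacobian.

We draw on several earlier ideas. The class $\theta$ is that of Poonen and Stoll~\cite{ps}, and \eqref{eq:main} has the shape of the classical transformation law for theta characteristics. Polishchuk~\cite{pol02} introduced Brauer classes of theta groups as obstructions to constructing kernels on abelian schemes, and proved that they vanish for symmetric theta groups of odd order. Our local construction of kernels is a version of those in~\cite{orlov,pol96,pol02}. The main new step is the formula for the twist, Theorem~\ref{thm:twist}.

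Section~\ref{sec:theta} constructs $h(f)$. Section~\ref{sec:eq} derives \eqref{eq:main}. Section~\ref{sec:main} computes the twist and proves Theorem~\ref{thm:main} and its corollaries. Section~\ref{sec:example} proves Theorem~\ref{thm:example}.

\section{Theta groups and Brauer classes}\label{sec:theta}

\subsection{Background}

Let $\cP$ be the Poincar\'e bundle. We write $\cP(x,\xi)$ and $L(x)$ for pullbacks along scheme-valued points, and $\cP_\xi$ for the line bundle classified by $\xi$. Let $\Sym(A)$ be the group of symmetric homomorphisms $A\to\hat A$. For $\lambda\in\Sym(A)$, the scheme $\Pic^\lambda_A$ of line bundles with $\phi_L=\lambda$ is an $\hat A$-torsor~\cite[Proposition 1.2]{dp}, whose class is $\theta(\lambda)$. The map $\theta$ is additive, and
\begin{equation}\label{eq:funct}
\theta(\hat q\lambda q)=\hat q_*\theta(\lambda)
\end{equation}
for every homomorphism $q$ to $A$. The line bundle $L_\lambda=(1,\lambda)^*\cP$ lies in $\Pic_A^{2\lambda}$, so $2\theta=0$.

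For an isometry, $\hat ac$, $\hat bd$, $a\hat b$, and $c\hat d$ are symmetric, and
\[
\hat da-\hat bc=1,\qquad a\hat d-b\hat c=1.
\]
For $t\in\Sym(\hat B)$, let $n_t$ be the isometry $\mat1t01$ of $B\times\hat B$.

We use the following standard facts; see~\cite[Chapter V]{mb} and~\cite[Section 2]{pol02}. A theta group $\cG$ is a central extension of a finite locally free commutative group scheme $K$ by $\Gm$. It is \emph{nondegenerate} if its commutator pairing is perfect. Its representations of weight $1$ are then the modules over an Azumaya algebra of degree $|K|^{1/2}$, whose class we write $[\cG]$. This class is additive in orthogonal sums and changes sign under Baer inversion. If $\cG$ acts with weight $\pm1$ on a $\beta$-twisted vector bundle of rank $|K|^{1/2}$, then $[\cG]=\pm\beta$.

A line bundle $L$ has a theta group $\cG(L,K)$ over every such $K\subseteq\ker\phi_L$. Its formation commutes with pullback along homomorphisms and takes tensor products to Baer sums. If $\phi_L$ is an isogeny, then $\cG(L,\ker\phi_L)$ is nondegenerate. Its class is zero, because it acts on the unique nonzero higher direct image of $L$.

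\begin{lemma}\label{lem:column}
Let $(u,v):Z\to B\times\hat B$ be either column of an isometry.
\begin{enumerate}
\item Every class in $\Sym(\hat B)/2$ contains an isogeny $t$ such that $u+tv$ is an isogeny.
\item Suppose that $u$ is an isogeny with kernel $K$ and that $\phi_L=\hat uv$, with $L$ rigidified. Then the isomorphism
\[
L(x+x')L(x)^{-1}L(x')^{-1}\cong\cP(ux,vx')
\]
is $K$-equivariant in the variable $x$, where $K$ acts on the left through $\cG(L,K)$. Moreover, $\cG(L,K)$ is nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cosets of $2\Sym(\hat B)$ are Zariski dense, so we need only that the polynomial function $\deg(t)\deg(u+tv)$ is nonzero. For a polarization $t_0$ and $s\in\QQ$,
\[
(\hat ut_0^{-1}-s\hat v)(u+st_0v)=\hat ut_0^{-1}u-s^2\hat vt_0v.
\]
Substituting $-1$ for $s^2$ on the right gives a rational multiple of a polarization, since $(u,v)$ is an embedding. So the degree of the right side is a nonzero polynomial in $s$.

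(2) The two actions differ by a morphism from $Z$ to the Cartier dual of $K$. It is trivial at $x'=0$, hence trivial. If $x'\in K$ is in the radical of the commutator pairing, a lift of $x'$ to $\cG(L,K)$ trivializes the left side equivariantly. Then $vx'=0$. Since also $ux'=0$, we get $x'=0$.
\end{proof}

\subsection{The Brauer class of a summand}

Let $p$ be a prime. An idempotent $\eps\in\End(A)\otimes\ZZ_p$ cuts out a \emph{summand} $M$ of $A[p^\infty]$, and $1-\eps$ cuts out its complement $M'$. A \emph{form} on $M$ is an element $\lambda=\hat\eps\lambda\eps$ of $\Sym(A)\otimes\ZZ_p$ inducing an isogeny from $M$ to its dual. Since $\End(A\times\hat A)\otimes\QQ_p$ is semisimple, the inverse of this isogeny comes from $\Sym(\hat A)\otimes\QQ_p$.

If $n$ kills $K$, then $\cG(L_\lambda,K)$ depends only on $\lambda$ modulo $n^2$, because $L_{n^2\nu}=[n]^*L_\nu$. By approximation, a form $\lambda$ on $M$ therefore defines a theta group $\cG_\lambda$ over $\ker(2\lambda|_M)$.

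\begin{proposition}\label{prop:h}
Suppose that $M$ has a form $\lambda$. Then $M'$ has a form, $\cG_\lambda$ is nondegenerate, and $h(M)=[\cG_\lambda]$ is independent of $\lambda$. We have $h(M)=h(M')$ and $2h(M)=0$, and $h(M)=0$ if $p$ is odd. Isomorphisms of summands induced by elements of $\Hom\otimes\ZZ_p$ preserve $h$.
\end{proposition}

\begin{proof}
Let $\lambda_0$ be a polarization. For almost all $s\in\ZZ$, the element $\nu=\lambda_0+s\lambda$ is a form on $A[p^\infty]$ and $\hat\eps\nu\eps$ is a form on $M$. A multiple of the Schur complement of this block in $\nu$ is a form $\lambda'$ on $M'$.

Choose $\mu\in\Sym(A)$ which is $p$-adically close to $\lambda+\lambda'$. It is an isogeny, and the $p$-primary part of $\ker2\mu$ is $\ker(2\lambda|_M)\times\ker(2\lambda'|_{M'})$. Over this group, the theta group of $L_\mu$ is the Baer sum of the pullbacks of $\cG_\lambda$ and $\cG_{\lambda'}$ along $\eps$ and $1-\eps$. Hence both are nondegenerate. The classes of the primary parts of $\cG(L_\mu,\ker2\mu)$ have coprime orders and sum to zero, so
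\[
[\cG_\lambda]+[\cG_{\lambda'}]=0.
\]
This holds for any forms $\lambda$ and $\lambda'$, which proves independence. Replacing $\lambda$ by $-\lambda$ gives $2h(M)=0$. A power of $p$ also kills $h(M)$. For the last claim, pull back $\lambda$ along the isomorphism.
\end{proof}

Given an isometry $f$, put $e=\hat da$ and $\eps_p=1-\lim e^{n!}\in\ZZ_p[e]$. Let $M_p(f)$ be the corresponding summand, the largest on which $e$ is topologically nilpotent.

\begin{lemma}\label{lem:fitting}
\begin{enumerate}
\item If $a$ is an isogeny, then $\hat ac\,\eps_p$ is a form on $M_p(f)$, and its kernel there is the $p$-primary part of $\ker a$.
\item If $f'$ is an isometry with the same source, and $e'$ is congruent modulo $2$ to a positive power of $e$, then $\eps'_2\equiv\eps_2$ modulo $2$ and $M_2(f')\cong M_2(f)$.
\item The summand $M_2(f)$ always has a form.
\end{enumerate}
\end{lemma}

\begin{proof}
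(1) Put $\mu=\hat ac=\hat ca$. Then $\hat e\mu=\hat ad\hat ca=\hat ac\hat da=\mu e$, so $\mu\eps_p=\hat\eps_p\mu\eps_p$ and $e$ preserves $\ker\mu$. The $p$-primary part of $\ker a$ is killed by $e$ and by $\mu$. Conversely, if $x\in M_p(f)$ and $\mu x=0$, then $ax=(a\hat d-b\hat c)ax=aex$. Iterating gives $ax=0$.

(2) The congruence follows from the definition of $\eps_2$. The unit $\eps_2'\eps_2+(1-\eps_2')(1-\eps_2)$ conjugates $\eps_2$ to $\eps_2'$.

(3) Apply (1) and (2) to $f'=n_tf$, where $t\in2\Sym(\hat B)$ and $a+tc$ is an isogeny.
\end{proof}

\begin{definition}\label{def:h}
The Brauer class of $f$ is $h(f)=h(M_2(f))$.
\end{definition}

If $e$ is invertible or nilpotent modulo $2$, then $M_2(f)$ or its complement is zero, and so $h(f)=0$.

\section{The torsor of equivalences}\label{sec:eq}

For a point $z=(x,\xi)$ of $A\times\hat A$, let $T_z$ be direct image under translation by $x$, followed by tensor product with $\cP_\xi$. Identities of functors will always mean identities of kernels. We have
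\begin{equation}\label{eq:heis}
T_zT_{z'}\cong\cP(x,\xi')^{-1}\otimes T_{z+z'}.
\end{equation}
Over an algebraically closed field of any characteristic, Orlov~\cite[Sections 2 and 3]{orlov} proves the following about an equivalence $\Phi:\Db(A)\to\Db(B)$. Its kernel is a shifted sheaf. There is an isometry $f$ with $\Phi T_z\cong T_{fz}\Phi$ for all $z$. If $f=1$, then $\Phi$ is a shift of some $T_z$. Over $S$, the first statement shows that every invertible kernel is a shifted flat sheaf. The others extend by an argument of Rouquier~\cite{rouquier}.

\begin{lemma}\label{lem:rouquier}
For an equivalence $\Phi:\Perf(A)\to\Perf(B)$, there are a unique isometry $f$ and line bundle $N$ on $A\times\hat A$ such that $\Phi T_z\cong N(z)\otimes T_{fz}\Phi$ for all scheme-valued points $z$. If $f=1$, then $\Phi$ is some $T_z$, up to a shift and a line bundle on $S$.
\end{lemma}

\begin{proof}
Consider a perfect complex on $(B\times B)_{S'}$ all of whose geometric fibers are kernels of functors $T_w$. It is a flat sheaf, finite over the first factor, with invertible direct image there. So it is a line bundle on the graph of a morphism $B_{S'}\to B_{S'}$, which is a translation by rigidity. Thus it is $N\otimes T_w$ for a unique $S'$-point $w$ and $N\in\Pic(S')$. This gives the second claim. For the first, apply it to $\Phi T_z\Phi^{-1}$ with $z$ the universal point. The resulting morphism $f$ preserves zero and is an isometry on fibers, so it is an isometry by rigidity.
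\end{proof}

An equivalence $\Perf(X)\to\Perf(Y,\beta)$ also induces an isometry. Indeed, we may trivialize $X$, $Y$, and $\beta$ locally, and by \eqref{eq:heis} the isometry does not depend on the choices. Let $\Eq_f(X,Y)$ be the \'etale sheaf of isomorphism classes of equivalences $\Perf(X)\to\Perf(Y)$ which induce $f$ and whose kernels are sheaves. Such a kernel has automorphism group $\Gm$. Hence the local kernels representing a global section form a $\Gm$-gerbe and glue to a twisted kernel. So $\Eq_f(X,Y)$ has a section exactly when $f$ is induced by an equivalence $\Perf(X)\simeq\Perf(Y,\beta)$ for some $\beta$.

\begin{lemma}\label{lem:local}
The sheaf $\Eq_f(X,Y)$ has sections \'etale locally.
\end{lemma}

\begin{proof}
Take $X=A$ and $Y=B$. Writing $f=n_{-t}(n_tf)$, we may assume by Lemma~\ref{lem:column}(1) that $b$ is an isogeny. Locally, choose $L\in\Pic_{\hat A}^{\hat bd}$, $N_1\in\Pic_A^{-\hat ac}$, and a representation $V$ of $\cG(L,\ker b)$ of weight $-1$ and rank $(\deg b)^{1/2}$. Then $L\otimes V$ descends to a vector bundle $E$ on $B$, and $b_*L\cong E\otimes V^\vee$ by Morita theory. By Lemma~\ref{lem:column}(2), $T_{(b\eta,d\eta)}E\cong E$ locally on the base for every point $\eta$ of $\hat A$.

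Let $\Phi$ have as kernel the vector bundle $Q$ on $A\times B$ given by
\[
Q_x=N_1(x)\otimes T_{(ax,cx)}E.
\]
By \eqref{eq:heis}, up to line bundles not depending on $x$,
\[
Q_{x'+x}\cong T_{(ax',cx')}Q_x,\qquad
T_{(b\xi,d\xi)}Q_x\cong\cP((\hat da-\hat bc)x,\xi)\otimes Q_x=\cP(x,\xi)\otimes Q_x.
\]
Thus $\Phi$ intertwines $T_z$ and $T_{fz}$.

Invertibility can be tested on geometric fibers, so let the base be an algebraically closed field. Let $\Psi$ be the right adjoint of $\Phi$, and let $g=\dim A$. Then
\[
\Psi(E)\otimes V^\vee\cong R\mathrm{pr}_{A*}\bigl((1\times b)^*Q^\vee\otimes L\bigr)[g].
\]
Over the flat cover $\{(x,\eta):ax=b\eta\}$ of $A$, the family $Q_x$ is locally $E\otimes\cP_{cx-d\eta}$. Its pullback by $b$ is $L\otimes V\otimes\cP_{-x}$, since $\hat b(cx-d\eta)=\hat bcx-\hat dax=-x$. As $R\mathrm{pr}_{A*}\cP[g]\cong\cO_0$, it follows that $\Psi\Phi(\cO_0)=\Psi(E)\cong\cO_0$. By translation, $\Psi\Phi(\cO_x)\cong\cO_x$ for every closed point $x$. The unit of adjunction is nonzero on $\cO_x$, hence invertible there. So $\Phi$ is fully faithful, and it is an equivalence because the canonical bundles are trivial~\cite[Proposition 1.49 and Corollary 1.56]{huy}.
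\end{proof}

\begin{proposition}\label{prop:descent}
An isometry $f$ is induced by an equivalence $\Perf(X)\simeq\Perf(Y,\beta)$ for some $\beta$ if and only if
\begin{equation}\label{eq:inverse}
X=\hat d_*Y+\theta(\hat bd),\qquad\hat c_*Y=\theta(\hat ac).
\end{equation}
These equations are equivalent to \eqref{eq:main}.
\end{proposition}

\begin{proof}
By the two lemmas, precomposition with the $T_z$ makes $\Eq_f(X,Y)$ a torsor under $A\times\hat A$. First let $X=A$ and $Y=B$. Computing $\Phi T_zT_{z'}$ in two ways gives
\[
N(z+z')N(z)^{-1}N(z')^{-1}\cong\cP(x,\xi')\otimes\cP(ax+b\xi,cx'+d\xi')^{-1}.
\]
Hence $\Phi\mapsto(N^{-1}|_{\hat A},N|_A)$ is a map
\[
\Eq_f(A,B)\to\Pic^{\hat bd}_{\hat A}\times\Pic_A^{-\hat ac}.
\]
Replacing $\Phi$ by $\Phi T_{(x',\xi')}$ multiplies $N(x,\xi)$ by $\cP(x',\xi)^{-1}\cP(x,\xi')$. So the map is equivariant, and $\Eq_f(A,B)$ has class $(\theta(\hat bd),\theta(\hat ac))$.

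In general, local sections of $X$ and $Y$ identify $\Eq_f(A,B)$ with $\Eq_f(X,Y)$. Moving the sections by $x\in A$ and $y\in B$ changes the identification by $f^{-1}(y,0)-(x,0)$. Therefore $\Eq_f(X,Y)$ has class
\[
\bigl(\theta(\hat bd)+\hat d_*Y-X,\ \theta(\hat ac)-\hat c_*Y\bigr),
\]
which proves the first claim. Finally, \eqref{eq:main} is \eqref{eq:inverse} for $f^{-1}$, and $\Eq_{f^{-1}}(Y,X)$ has a section exactly when $\Eq_f(X,Y)$ does.
\end{proof}

\section{Derived equivalences of torsors}\label{sec:main}

\subsection{The twist}

\begin{theorem}\label{thm:twist}
If $\Phi:\Perf(X)\to\Perf(Y,\beta)$ is an equivalence inducing $f$, then $\beta_Y=h(f)_Y$.
\end{theorem}

We begin with a special case. There we represent $\beta_Y$ by a theta group over $Y$, and find a self-map of $Y$ along which this theta group becomes constant.

\begin{lemma}\label{lem:special}
Theorem~\ref{thm:twist} holds if $a$ is an isogeny and $a\eps_2$ is divisible by $2$.
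\end{lemma}

\begin{proof}
Put $K=\ker a$, $\mu=\hat ac$, and $E=\Phi(\cO_X)$. Define $m:A\times Y\to Y$ by $m(x,y)=y+ax$. Locally on $S$, Lemma~\ref{lem:rouquier} with $z=(x,0)$ gives
\begin{equation}\label{eq:semi}
m^*E\cong\cL\otimes\mathrm{pr}_Y^*E,\qquad\cL(x,y)=N(x,0)\otimes\cP(y+ax,cx).
\end{equation}
Thus $\cL$ is a family of rigidified line bundles $\cL_y\in\Pic_A^\mu$, and
\begin{equation}\label{eq:move}
\cL_{y+w}\cong\cL_y\otimes\cP_{\hat cw}\qquad(w\in B).
\end{equation}

On a geometric fiber, the composite of Mukai's equivalence with $\Phi$ has a shifted sheaf as kernel. By generic flatness, $\Phi(\cP_\xi)\cong T_{f(0,\xi)}E$ is a shifted sheaf for general $\xi$, so $E$ is one too. It is locally free by \eqref{eq:semi}, since $a$ is surjective. After a shift, $E$ is therefore a $\beta$-twisted vector bundle on $Y$.

The rigidified line bundle $\cL$ is determined by the first isomorphism in \eqref{eq:semi}. Indeed, the ratio of two choices is, locally on $Y$, a summand of a trivial bundle on $A\times Y$, and so is pulled back from $Y$. Hence $\cL$ exists globally. So does the isomorphism, because $m^*E\otimes\cL^{-1}$ is pulled back from $Y$ and restricts to $E$ on $0\times Y$.

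Consider the theta group $\cG=\cG(\cL,K)$ over the base $Y$. It is nondegenerate by Lemma~\ref{lem:column}(2). Since $m$ is $K$-invariant, $\cG$ acts with weight $-1$ on $m^*E\otimes\cL^{-1}$, and hence on $E$. For a geometric point $y$ over $s\in S$, an equivariant endomorphism of the fiber $E_y$ descends along the $K$-torsor $m(-,y)$ to an endomorphism of $E|_{Y_s}$. This bundle is simple, so $E_y$ is irreducible and has dimension $|K|^{1/2}$. Thus $\beta_Y=\pm[\cG]$.

Choose $q\in\End(A)$ close to $\eps_p$ for every prime $p$ dividing $2|K|$. Then $q$ is the identity on $K$. As $\mu\eps_2=\hat ca\eps_2$ is divisible by $2$, we can write $\hat q\mu q=2\lambda$ with $\lambda\in\Sym(A)$, and $\lambda$ is close to $\mu\eps_p/2$ at these primes. By Lemma~\ref{lem:fitting}(1) and Proposition~\ref{prop:h},
\[
[\cG(L_\lambda,K)]=\sum_{p\mid 2|K|}h(M_p(f))=h(f).
\]
The family $q^*\cL\otimes L_\lambda^{-1}$ defines a morphism $\psi:Y\to\hat A$. Define $\rho:Y\to Y$ by $\rho(y)=y+b\psi(y)$. From \eqref{eq:move} and $\hat cb=\hat ad-1$ we get
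\[
(1\times\rho)^*\cL\cong\cL\otimes\cP_\psi^{-1}\otimes a^*\cP_{d\psi}
\cong(\cL\otimes q^*\cL^{-1})\otimes a^*\cP_{d\psi}\otimes L_\lambda.
\]
The first two factors on the right have split theta groups over $K$, because $q=1$ and $a=0$ on $K$. So $\rho^*[\cG]=h(f)_Y$. Since $\rho$ is a morphism over $S$, we conclude that $\beta_Y=\rho^*\beta_Y=\pm h(f)_Y=h(f)_Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Put $e_B=a\hat d$ and $\tau=a\hat b$. Then $e_Ba=ae$, $\tau c=a(e-1)$, and $e_B\tau=a\hat db\hat a=a\hat bd\hat a=\tau\hat e_B$. Choose $n\geq1$ with $e^{2n}\eps_2$ divisible by $2$, and set
\[
t_0=\sum_{j=0}^{2n-1}e_B^j\tau=\sum_{j=0}^{n-1}e_B^j\,(1+e_B)\tau\,\hat e_B^j\in\Sym(\hat B).
\]
The first expression gives $a+t_0c=ae^{2n}$. Applying $b_*$ to the second equation in \eqref{eq:inverse} and using \eqref{eq:funct}, we find
\[
(e_B-1)_*Y=\theta(b\hat ca\hat b)=\theta((e_B-1)\tau)=\theta((1+e_B)\tau).
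\]
The second expression for $t_0$ now gives $\theta(t_0)=(e_B^n-1)_*Y$.

By Lemma~\ref{lem:column}(1), choose $t\equiv t_0$ modulo $2$ such that $a'=a+tc$ is an isogeny. Let $Y'=Y+\theta(t)$. Then $Y'=(e_B^n)_*Y$, so there is an $S$-morphism $Y\to Y'$. By Proposition~\ref{prop:descent}, $n_t$ is induced by an equivalence $\Perf(Y)\to\Perf(Y',\beta')$. Lemma~\ref{lem:special} applies to it, with $\eps_2=0$, and gives $\beta'_{Y'}=0$.

Composing, we obtain an equivalence $\Perf(X)\to\Perf(Y',\beta+\beta')$ inducing $f'=n_tf$. Modulo $2$ we have $a'\equiv ae^{2n}$ and $e'=\hat da'\equiv e^{2n+1}$. By Lemma~\ref{lem:fitting}(2), $h(f')=h(f)$ and $a'\eps'_2$ is divisible by $2$. Lemma~\ref{lem:special} gives $\beta_{Y'}=h(f)_{Y'}$. Now pull back to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions are necessary by Proposition~\ref{prop:descent} and Theorem~\ref{thm:twist}. If they hold, the same results give $\Perf(X)\simeq\Perf(Y,\beta')$ with $\beta'_Y=h(f)_Y=\beta_Y$. Tensoring with a $(\beta-\beta')$-twisted line bundle on $Y$ finishes the proof.
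\end{proof}

\subsection{Examples and applications}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
The isometries $n_t$ have $e=1$, so adding an element of $\Theta$ to a torsor does not change its category.

(1) Let $\lambda$ be a polarization. Choose an even $n$ killing $X$ with $n\lambda^{-1}\in2\Sym(\hat A)$. Without changing $mX$, we may take $m$ prime to $n$. Write $mm'-rn^2=1$. The isometry $\mat{m}{n\lambda^{-1}}{rn\lambda}{m'}$ satisfies \eqref{eq:main} for $X$ and $mX$, and its $e$ is an odd integer.

(2) Necessity follows from the first equations in \eqref{eq:main} and \eqref{eq:inverse}. Conversely, let $n$ be even and kill $X$ and $Y$. Two generators of a cyclic module over a finite ring differ by a unit, so we may assume $Y=u_*X$ with $u\in(\End(A)/n)^\times$. Lift $u$ to a unit of $\End(A)\otimes\hat\ZZ$. The isometries of $A\times\hat A$ are the integral points of an algebraic group over $\QQ$. By the hypothesis and the positivity of the Rosati involution, this group becomes a product of split symplectic groups over $\RR$. Strong approximation~\cite[Theorem 7.12]{pr} gives an isometry $f\equiv\diag(u,\hat u^{-1})$ modulo $n$. It satisfies \eqref{eq:main}, and $h(f)=0$ because $e\equiv1$ modulo $2$.
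\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curves}]
Identify each curve with its dual. Symmetric endomorphisms are integers, so $\theta=0$, and two entries of an isometry in the same row or column are linearly dependent. If $b=c=0$ then $a=d$, and if $a=d=0$ then $b=-c$. In all other cases at least three entries are nonzero. So the entries are always integer multiples of one isogeny $\phi$. The equation $\hat da-\hat bc=1$ forces $\deg\phi=1$ and $f\in\phi\cdot\SL_2(\ZZ)$. Hence $e\in\ZZ$ and $h(f)=0$. Finally, \eqref{eq:main} says that $Y=m\phi_*X$ and $nX=0$ for some coprime integers $m$ and $n$, which is the stated condition.
\end{proof}

\begin{example}\label{ex:cal}
Let $J$ be an elliptic curve over $S$. For a $J$-torsor $X$ and $\gamma\in\Br(S)$, let $(X,\gamma)\in\Hh^2(J,\Gm)$ be the sum of $\gamma_J$ and the class of the gerbe of degree $0$ line bundles on $X$. For regular $S$ these are all the Brauer classes on $J$. With a suitable sign convention, the twisted Poincar\'e bundle gives $\Perf(J,(X,\gamma))\simeq\Perf(X,\gamma)$, as in~\cite{cal,rr}; \'etale locally it is Mukai's kernel. By Corollary~\ref{cor:curves},
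\[
\Perf(J,(X,\gamma))\simeq\Perf(J,(Y,\gamma'))
\]
over $S$ if and only if $Y$ splits $\gamma-\gamma'$ and generates the same subgroup as $\phi_*X$ for some automorphism $\phi$ of $J$. This settles C\u{a}ld\u{a}raru's question~\cite[6.4]{cal} for smooth fibrations and equivalences over the base, with no condition on the characteristic or on complex multiplication.
\end{example}

\section{Derived equivalences of torsors under a sixfold}\label{sec:example}

We first need a summand with nonzero Brauer class. We then glue it to curves with complex multiplication, so that a determinant forces it to occur in every solution of \eqref{eq:main}.

\subsection{A nonzero class}

Let $F=\QQ(\sqrt5,\sqrt{17})$, with ring of integers $R$. Then $2R=\fp_1\fp_2$, and each completion $R_j$ is unramified of degree $2$ over $\ZZ_2$. Let $\Gamma=\SL_2(R)$. Over the product of four upper half planes lies the $\Gamma$-equivariant family of abelian fourfolds with multiplication by $R$, lattice $R^2$, and polarization $\lambda$ given by $\langle v,w\rangle=\Tr\det(v,w)$. The degree of $\lambda$ is odd.

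This family is algebraic over the quotient by $\Gamma(3)$. Choose a representation of $\Gamma/\Gamma(3)$ in which the free locus has complement of codimension at least $2$. Multiply the base by the free locus and divide by $\Gamma/\Gamma(3)$. We obtain an abelian scheme over a smooth complex variety $U$ with $\pi_1(U)=\Gamma$ and $\pi_2(U)=0$. Thus $U$ and $\Gamma$ have the same $\Hh^2$ with constant coefficients. Let $A_0$ be the generic fiber.

\begin{proposition}\label{prop:nonzero}
The class $\beta=h(A_0[\fp_1^\infty])=h(A_0[\fp_2^\infty])$ is nonzero in $\Br(\CC(U))$.
\end{proposition}

We use three known results. Let $\kappa_1,\dots,\kappa_4\in\Hh^2(\Gamma,\ZZ)$ be the pullbacks of the universal cover of $\SL_2(\RR)$ along the four real embeddings.
\begin{enumerate}
\item[(a)] Every subgroup of finite index in $\Gamma$ is a congruence subgroup and has finite abelianization~\cite{serre}.
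\item[(b)] The $\kappa_l$ span $\Hh^2(\Gamma,\QQ)$. Indeed, cuspidal and Eisenstein classes occur only in degrees at least $[F:\QQ]=4$~\cite[Chapter III]{freitag}.
\item[(c)] There are at most two vectors $r\in(\QQ/\ZZ)^4$ for which $\sum r_l\kappa_l\in\Hh^2(\Gamma,\QQ/\ZZ)$ vanishes on a subgroup of finite index.
\end{enumerate}
Statement (c) is Deligne's theorem~\cite{deligne} for this group. To recall the reason, by (a) such a splitting lets one complete the corresponding extension of $\SL_2(F)$ to the finite ad\`eles. Combined with the inverse extension at infinity, this gives an ad\`elic extension which splits over $\SL_2(F)$ and determines $r$. By Moore's theorem~\cite{moore}, there are only as many of these as there are roots of unity in $F$.

\begin{proof}[Proof of Proposition~\ref{prop:nonzero}]
The class $h(A_0[\fp_j^\infty])$ is that of $\cG(L_\lambda,A_0[\fp_j])$, which extends over $U$. The bundle $L_\lambda$ is fiberwise the square of a symmetric line bundle, so it has trivial Appell--Humbert semicharacter. Lifting translation by $v/2$ to an operator $W(v)$, we see that the Azumaya algebra on $U$ is the flat bundle with fiber $\cH_j\cong\mathrm{M}_4(\CC)$ generated by the $W(v)$, $v\in R_j^2$, subject to
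\[
W(v)W(w)=i^{\langle v,w\rangle}W(v+w),\qquad W(2v)=1,
\]
for a suitable $i=\sqrt{-1}$. The monodromy is $W(v)\mapsto W(\gamma v)$. Since $W(v+2w)=(-1)^{\langle v,w\rangle}W(v)$, it is trivial on $\Gamma(4)$. Let $\omega_j\in\Hh^2(\Gamma,\QQ/\ZZ)$ be the class of this projective representation.

Suppose that $\beta=0$. As $\Br(U)$ injects into $\Br(\CC(U))$, both Azumaya algebras are trivial in $\Br(U)$. So the $\omega_j$ map to zero in $\Hh^3(U,\ZZ)$ and lift to $\Hh^2(\Gamma,\QQ)$. By (b) and (c), they lie in a group of order at most $2$. Hence one of $\omega_1$, $\omega_2$, $\omega_1+\omega_2$ is zero. The action of $\Gamma$ on the corresponding algebra $\cH=\cH_1$, $\cH_2$, or $\cH_1\otimes\cH_2$ lifts to a homomorphism $\Gamma\to\cH^\times$. Its image is finite, since $\Gamma$ is finitely generated and the scalars involved are roots of unity. By (a), we obtain a lift $\rho:\SL_2(R_j)\to\cH^\times$ for an index $j$ occurring in $\cH$.

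Write $x(s)=\mat1s01$, $y(t)=\mat10t1$, and $D(u)=\diag(u,u^{-1})$. Let $\zeta\in R_j$ be a primitive cube root of unity. Each $\rho(x(4s))$ is a scalar, and $x(4s)$ is the commutator of $D(\zeta)$ and $x(4s/(\zeta^2-1))$. So $\rho(x(4s))=1$, and likewise $\rho(y(4s))=1$. Now use the identity
\[
x(s)y(t)=y(t/u)D(u)x(s/u),\qquad u=1+st.
\]
Taking $(s,t)=(1,4\zeta)$ gives $\rho(D(1+4\zeta))=1$. Taking $(s,t)=(2,2\zeta)$ then shows that $\rho(x(2))$ and $\rho(y(2\zeta))$ commute. But $x(2)$ and $y(2\zeta)$ multiply $W(v_1,v_2)$ by
\[
(-1)^{\Tr v_2^2}=(-1)^{\Tr v_2}\quad\text{and}\quad(-1)^{\Tr\zeta v_1^2}=(-1)^{\Tr\zeta^2v_1}.
\]
So their images under $\rho$ are scalar multiples of $W(1,0)$ and $W(0,\zeta^2)$. These anticommute, as $\Tr\zeta^2=-1$. This is a contradiction.
\end{proof}

\subsection{The sixfold}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The Galois group of $\CC(U)$ acts on the $2$-adic Tate module $\Lambda_1\oplus\Lambda_2$ of $A_0$, where $\Lambda_j=R_j^2$, with image $\SL_2(R_1)\times\SL_2(R_2)$. Let $k$ be the extension corresponding to a Sylow $2$-subgroup of the image modulo $2$. It has odd degree, so $\beta$ remains nonzero over $k$. The commutant of the monodromy is $F$, so $\End(A_{0,k})\otimes\QQ=F$. Choose $v_j\in\Lambda_j$ nonzero and Galois invariant modulo $2$, and put
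\[
\Lambda_j^-=\{w\in\Lambda_j:\langle v_j,w\rangle\text{ is even}\},\qquad
\Lambda_j^+=\Lambda_j+\ZZ_2\,v_j/2.
\]
These lattices are Galois stable and dual to each other. The action on $\Lambda_1^+/\Lambda_1^-\cong(\ZZ/2)^2$ is unipotent, and it is already nontrivial on the congruence subgroup of level $2$. So it is the regular representation of $\mathrm{Gal}(l/k)$ for a quadratic extension $l$.

\emph{The abelian variety.} Let $J$ be the constant elliptic curve with $\End(J)=\ZZ[i]$, and let $\pi=1+i$. The Weil restriction $C=\mathrm{Res}_{l/k}J$ is principally polarized. It has a $2$-power isogeny to $J\times J'$, where $J'$ is the quadratic twist, and $\End(C)=\ZZ[i][\sigma]/(\sigma^2-1)$. Let $\Lambda_C$ be its $2$-adic Tate module. Choose a Galois isomorphism $\Lambda_1^+/\Lambda_1^-\cong\pi^{-1}\Lambda_C/\Lambda_C$, and let $\Xi\subseteq\Lambda_1^+\oplus\pi^{-1}\Lambda_C$ be the preimage of its graph. Let $A$ be the abelian variety which is $2$-power isogenous to $A_0\times C$ and has Tate module $\Xi\oplus\Lambda_2^-$. Then
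\[
\End(A)\otimes\QQ=F\times\QQ(i)\times\QQ(i).
\]
We name summands by their Tate modules. Applying Proposition~\ref{prop:h} to $A$ and to the fourfold with Tate module $\Lambda_1\oplus\Lambda_2^-$ gives
\[
h(\Xi)=h(\Lambda_2^-)=h(\Lambda_1)=\beta.
\]

Use the product polarization to identify $\hat A$ with $A$ up to isogeny. Its Tate module is then $\Xi^\vee\oplus\Lambda_2^+$. Here $\Xi^\vee$ is the preimage of the graph of a Galois isomorphism $\Lambda_1^+/\Lambda_1^-\cong\Lambda_C/\pi\Lambda_C$. The only automorphisms of the regular representation are $1$ and $\sigma$. So one of $(1,\pi)$ and $(1,\pi\sigma)$ is an isomorphism $\varphi:\Xi\to\Xi^\vee$.

\emph{The torsors.} The group $\Hh^1(k,J[3])\cong(k^\times/k^{\times3})^2$ is infinite, while $J(k)/3J(k)$ is finite by the Lang--N\'eron theorem. So we can choose $X\neq0$ in the direct summand $\Hh^1(k,J)[3]$ of $\Hh^1(k,A)[3]$. Put $Y=\bar\pi_*X$.

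\emph{A solution of \eqref{eq:main}.} The rational isometries of $A\times\hat A$ with determinant $1$ on the $J$- and $J'$-components form the group $\SL_2(F)\times\SL_2(\QQ)^2$. Let $u$ be $1$ on $A_0$ and $\bar\pi$ on $C$. The rational isometry $\diag(u,\hat u^{-1})$ is integral at odd primes. Let $w$ be the $2$-adic isometry which is $\mat0{\varphi^{-1}}{-\hat\varphi}0$ on $\Xi\oplus\Xi^\vee$ and the identity on $\Lambda_2^-\oplus\Lambda_2^+$. Both have determinant $\bar\pi/\pi=-i$ on the $J$- and $J'$-components. By strong approximation, there is an isometry congruent to $w$ modulo $2$ and to $\diag(u,\hat u^{-1})$ modulo $3$. For it, $a\hat b$ and $c\hat d$ are divisible by $2$, $a_*X=Y$, and $c_*X=0$. So \eqref{eq:main} holds.

\emph{Every solution has class $\beta$.} Let $f$ satisfy \eqref{eq:main}, and use a subscript $J$ for $J$-components. Comparing $3$-primary parts gives $a_J\equiv\bar\pi$ in the field $\ZZ[i]/3$. The isometry relations give $\bar a_J\det f_J=a_J$, so $\det f_J\equiv-i$ modulo $3$. Since $f$ is an automorphism, $\det f_J$ is a unit of $\ZZ[i]$, and hence equals $-i$. Thus $a_J\in\QQ\bar\pi\cap\ZZ[i]$ is divisible by $\pi$.

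It follows that $e=\hat da$ acts on $\Lambda_C$ as a nonunit of the local ring $\End(C)\otimes\ZZ_2$. So it is topologically nilpotent there. By the gluing, it is nilpotent on $\Lambda_1^+/\Lambda_1^-$, so its component in $R_1$ is a nonunit. Hence $e$ is topologically nilpotent on $\Xi$.

On the other hand, $c$ cannot map $\Lambda_2^-$ onto $\Lambda_2^+$. These lattices have relative index $4$, while an element of $F_{\fp_2}^\times$ scales volume by a power of $16$. So $e-1=\hat bc$ is a nonunit in $R_2$, and $e$ is a unit there. Thus $M_2(f)=\Xi$ and $h(f)=\beta$.

Finally, $Y$ is induced from an $A[3]$-torsor, so it has a zero-cycle of odd degree. Therefore $\beta_Y\neq0$. By Theorem~\ref{thm:main}, $\Db(X)\simeq\Db(Y,\beta)$ and $\Db(X)\not\simeq\Db(Y)$.
\end{proof}

\end{document}
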